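\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newtheorem*{theorem}{Theorem}
\newtheorem*{mpt}{Mountain pass theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the Candela--Salvatore theorem on\\ bounded radial solutions of quasilinear equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Candela and Salvatore proved that the equation
$-\operatorname{div}(A|\nabla U|^{p-2}\nabla U)+\frac1pA_t|\nabla U|^p+|U|^{p-2}U=g$,
with $A=A(|x|,U)$ and a superlinear subcritical $g=g(|x|,U)$, has a nontrivial bounded radial solution in $\R^N$. We give a short, elementary proof under slightly weaker hypotheses. We apply the classical mountain pass theorem to radial functions that are constant near the origin and vanish near infinity. One application of Gronwall's inequality bounds the resulting critical points and their derivatives, and the Arzel\`a--Ascoli theorem gives the solution.
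\end{abstract}

\section{Introduction}

Let $N\ge2$ and $1<p<q<p^*$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. We consider
\begin{equation}\label{P}
-\operatorname{div}\big(A(|x|,U)|\nabla U|^{p-2}\nabla U\big)+\tfrac1pA_t(|x|,U)|\nabla U|^p+|U|^{p-2}U=g(|x|,U)\quad\text{in }\R^N.
\end{equation}
The functions $A(r,t)$ and $g(r,t)$ are measurable in $r>0$. For a.e.\ $r$, $A$ is $C^1$ in $t$ and $g$ is continuous in $t$. Put $A_t=\partial A/\partial t$ and $G(r,t)=\int_0^tg(r,s)\,ds$. We assume that there are constants $\alpha_0,\alpha_2,a_1,a_2>0$, $\mu>p$, $R\ge1$ and $\Lambda\in\R$ such that, for $r$ outside a null set:
\begin{itemize}
\item[(A1)] $A\ge\alpha_0$, and $A$, $A_t$ are bounded for bounded $t$, uniformly in $r$;
\item[(A2)] $tA_t\le(\mu-p-\alpha_2)A$ for all $t$;
\item[(A3)] $tA_t\ge-\Lambda A$ for $|t|\ge R$;
\item[(g1)] $|g|\le a_1|t|^{p-1}+a_2|t|^{q-1}$ for all $t$, and $g=o(|t|^{p-1})$ as $t\to0$, uniformly in $r$;
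\item[(g2)] $0<\mu G\le tg$ for $t\ne0$.
\end{itemize}
Write $\phi(t)=|t|^{p-2}t$ and $f(r,t)=g(r,t)-\phi(t)$. Let $X=W^{1,p}(\R^N)\cap L^\infty(\R^N)$. A \emph{bounded weak solution} of \eqref{P} is a function $U\in X$ such that, for every $V\in X$, radial or not,
\begin{equation}\label{weak}
\int_{\R^N}\Big[A(|x|,U)|\nabla U|^{p-2}\nabla U\cdot\nabla V+\Big(\tfrac1pA_t(|x|,U)|\nabla U|^p-f(|x|,U)\Big)V\Big]dx=0 .
\end{equation}

\begin{theorem}
Under these assumptions, \eqref{P} has a radial bounded weak solution $U\not\equiv0$. It is locally Lipschitz on $\R^N$.
\end{theorem}

\paragraph{Known results.}
For $N\ge3$ and $\Lambda<p$, the existence statement is the main theorem of Candela and Salvatore \cite{CS}. Indeed, their hypotheses $(H_0)$--$(H_5)$ and $(G_0)$--$(G_4)$ are the ones above, with $(H_3)$ being (A3) for $\Lambda=p-\alpha_1<p$.

The difficulty is that the energy of \eqref{P} need not be finite or differentiable on $W^{1,p}$, while on $X$ it need not satisfy the Palais--Smale condition. The proof in \cite{CS} works in the radial subspace of $X$. It uses a generalized mountain pass theorem of Candela and Palmieri \cite{CP}, which rests on a weak Cerami--Palais--Smale condition. That condition is verified by means of an $L^\infty$ lemma of Ladyzhenskaya and Ural'tseva \cite{LU}, a truncation argument for Cerami sequences, exponential test functions, and compactness lemmas for radial functions. Symmetric criticality \cite{Pa} then gives \eqref{weak}.

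I know of no other proof of the full theorem. Later papers on confining potentials \cite{CSS} and on sublinear radial problems \cite{MS} use the same framework. Other methods treat related equations. The change of variables of \cite{CJ} needs $A$ to be independent of $x$. Pellacci and Squassina \cite{PS} obtain radial solutions without (g2) by nonsmooth critical point theory; in the present setting their hypotheses require $A$ to be bounded and independent of $x$, with $tA_t\ge0$. Liu, Liu and Wang \cite{LLW} regularize the energy by adding a higher power of the gradient.

\paragraph{What is new.}
The contribution is the proof, which needs none of the tools just listed. It rests on two observations.
\begin{enumerate}
\item On radial functions that are constant for $|x|\le1/n$ and vanish for $|x|\ge n$, weak convergence in $W^{1,p}$ implies uniform convergence. On this space the unmodified energy is $C^1$ and satisfies the ordinary Palais--Smale condition.
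\item The radial flux of a critical point on this space satisfies a linear first-order differential inequality. This gives an $L^\infty$ bound without iteration, a gradient bound, and then a.e.\ convergence of the gradients as $n\to\infty$.
\end{enumerate}
The argument is the same for all $p>1$. At no extra cost it allows $N=2$ and arbitrary $\Lambda$, and it gives the Lipschitz regularity.

Several ingredients are familiar. Passing to the limit from better-behaved problems is also the strategy of \cite{LLW}, and exhaustion by balls is used in \cite{CSS}. The flux is the usual unknown for radial ordinary differential equations. The length scale in Step~3 is that of the Gidas--Spruck blow-up method \cite{GS}, and \eqref{strauss} is Strauss's inequality \cite{St}.

Besides textbook real and functional analysis, including the Sobolev embedding $W^{1,p}(\R^N)\subset L^q(\R^N)$, we use only the following result (\cite{AR}; see \cite[Theorem~2.2]{Ra}).

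\begin{mpt}
Let $E$ be a Banach space and $J\in C^1(E,\R)$ with $J(0)=0$. Assume that every sequence $(v_k)$ with $J(v_k)$ bounded and $J'(v_k)\to0$ has a convergent subsequence. Assume also that $J\ge\beta>0$ on a sphere $\|v\|=\rho>0$, and that $J(e)\le0$ for some $e$ with $\|e\|>\rho$. Then $J$ has a critical point $u$ with $\beta\le J(u)\le\max_{0\le s\le1}J(se)$.
\end{mpt}

\section{Proof of the theorem}

The letters $c,C$ denote positive constants that may change from line to line but never depend on the index $n$ introduced below.

There is $K>0$ such that
\begin{equation}\label{K}
\frac{|A_t(r,t)|}{pA(r,t)}\le\frac{K}{1+|t|}\qquad\text{for all }t.
\end{equation}
This follows from (A1) for $|t|\le R$, and from (A2) and (A3) for $|t|\ge R$. By (g1) we can fix $\delta\in(0,1/K]$ such that
\begin{equation}\label{g}
|g|\le\tfrac12|t|^{p-1}\ \text{ for }|t|\le\delta,\qquad
|g|\le\tfrac12|t|^{p-1}+C|t|^{q-1}\ \text{ for all }t.
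\end{equation}
For functions of $r\in[0,\infty)$ we write $d\nu=r^{N-1}dr$ and
\begin{gather*}
\|u\|^p=\int(|u'|^p+|u|^p)\,d\nu,\qquad h[u]=\tfrac1pA_t(r,u)|u'|^p-f(r,u),\\
J(u)=\int\Big(\tfrac1pA(r,u)|u'|^p+\tfrac1p|u|^p-G(r,u)\Big)d\nu .
\end{gather*}

\subsection*{Step 1. Approximate solutions}

For $n\ge2$, let $E_n$ be the space of absolutely continuous functions $u$ on $[0,\infty)$ such that
\[
\|u\|<\infty,\qquad u\text{ is constant on }[0,1/n],\qquad u=0\text{ on }[n,\infty).
\]
Restriction identifies $(E_n,\|\cdot\|)$ with $\{u\in W^{1,p}(1/n,n):u(n)=0\}$, with an equivalent norm. So $E_n$ is reflexive and embeds compactly in $C[0,n]$. Also $E_2\subset E_n$. The Sobolev inequality applied to $u(|x|)$ gives
\begin{equation}\label{sob}
\int|u|^q\,d\nu\le C\|u\|^q\qquad(u\in E_n).
\end{equation}
We check the hypotheses of the mountain pass theorem on $E_n$.

\emph{Smoothness.} Elements of $E_n$ are bounded and have bounded support, so we may differentiate under the integral sign:
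\[
J'(u)v=\int\big(A(r,u)\phi(u')v'+h[u]\,v\big)\,d\nu\qquad(u,v\in E_n).
\]
Suppose $v_k\to v$ in $E_n$. Then $\phi(v_k')\to\phi(v')$ in $L^{p/(p-1)}(\nu)$ and $|v_k'|^p\to|v'|^p$ in $L^1(\nu)$. Also $v_k\to v$ uniformly, so $A(r,v_k)$, $A_t(r,v_k)$ and $f(r,v_k)$ converge boundedly a.e. Hence $A(r,v_k)\phi(v_k')\to A(r,v)\phi(v')$ in $L^{p/(p-1)}(\nu)$ and $h[v_k]\to h[v]$ in $L^1(\nu)$. Since $E_n$ embeds in $L^\infty$, it follows that $J\in C^1(E_n,\R)$.

\emph{Palais--Smale condition.} By (A1), (A2) and (g2),
\begin{equation}\label{AR}
\mu J(u)-J'(u)u\ge\int\Big(\frac{\alpha_2}pA(r,u)|u'|^p+\frac{\mu-p}p|u|^p\Big)d\nu\ge c\|u\|^p .
\end{equation}
So a sequence $(v_k)\subset E_n$ with $J(v_k)$ bounded and $J'(v_k)\to0$ is bounded. Along a subsequence, $v_k\to v$ weakly in $E_n$ and uniformly. Then $h[v_k]$ is bounded in $L^1(\nu)$, and $A(r,v_k)\to A(r,v)$ in $L^\infty$ by the bound on $A_t$. Thus $J'(v_k)(v_k-v)\to0$ reduces to
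\[
\int A(r,v)\phi(v_k')(v_k'-v')\,d\nu\to0 .
\]
By convexity, $|v_k'|^p\le|v'|^p+p\,\phi(v_k')(v_k'-v')$, and therefore
\[
\limsup_k\int A(r,v)|v_k'|^p\,d\nu\le\int A(r,v)|v'|^p\,d\nu .
\]
Since $v_k'\to v'$ weakly in the uniformly convex space $L^p(A(r,v)\,d\nu)$, the convergence is strong. Hence $v_k\to v$ in $E_n$.

\emph{Geometry.} By (A1), \eqref{g} and \eqref{sob}, $J(u)\ge c\|u\|^p-C\|u\|^q$. So there are $\beta,\rho>0$, independent of $n$, with $J(u)\ge\beta$ when $\|u\|=\rho$. Integrating (A2) and (g2) gives, for $s\ge1$,
\[
A(r,st)\le s^{\mu-p-\alpha_2}A(r,t),\qquad G(r,st)\ge s^\mu G(r,t).
\]
Fix $v\in E_2\setminus\{0\}$. Then
\[
J(sv)\le C(s^{\mu-\alpha_2}+s^p)-s^\mu\int G(r,v)\,d\nu\to-\infty\qquad(s\to\infty).
\]
So we can fix $e\in E_2$ with $\|e\|>\rho$ and $J(e)\le0$, and use it for every $n$.

The mountain pass theorem gives a critical point $u_n$ of $J|_{E_n}$ with $\beta\le J(u_n)\le\max_{0\le s\le1}J(se)$. By \eqref{AR},
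\begin{equation}\label{energy}
u_n\ne0,\qquad\|u_n\|\le C .
\end{equation}
Moreover,
\begin{equation}\label{lower}
M_n:=\max|u_n|>\delta .
\end{equation}
Otherwise \eqref{K} and $K\delta\le1$ would give $A(r,u_n)+\frac1pu_nA_t(r,u_n)\ge0$. Then \eqref{g} would give $0=J'(u_n)u_n\ge\frac12\int|u_n|^p\,d\nu>0$, a contradiction.

\subsection*{Step 2. The flux estimate}

In this step and the next we drop the index $n$ from $u_n$, from $M_n$, and from the \emph{flux}
\[
w_n(r):=\int_0^rh[u_n]\,d\nu .
\]
The function $w$ is absolutely continuous and $w(0)=0$. For $v\in E_n$, integration by parts gives
\[
0=J'(u)v=\int_{1/n}^n\big(r^{N-1}A(r,u)\phi(u')-w\big)v'\,dr .
\]
Here $v'$ can be any element of $L^p(1/n,n)$, so
\begin{equation}\label{flux}
w=r^{N-1}A(r,u)\phi(u')\qquad\text{a.e.\ on }(1/n,n).
\end{equation}
Since $u'=0$ a.e.\ outside this interval,
\begin{equation}\label{uw}
u'w=r^{N-1}A(r,u)|u'|^p\ge0\qquad\text{a.e.\ on }(0,\infty).
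\end{equation}
By (g1) and \eqref{lower}, $|f(r,u)|\le CM^{q-1}$. Using \eqref{uw} and \eqref{K} in $w'=r^{N-1}h[u]$, we obtain
\begin{equation}\label{ode}
|w'|\le\frac{K|u'|}{1+|u|}\,|w|+CM^{q-1}r^{N-1}\qquad\text{a.e.\ on }(0,\infty).
\end{equation}

\medskip\noindent
\textbf{Claim.} \emph{Suppose that $0\le a<b$, $w(a)=0$, and $|u|\ge m\ge0$ on $[a,b]$. Then}
\begin{equation}\label{key}
|u'(r)|^{p-1}\le CM^{q-1}\exp\Big(\frac{2KM}{1+m}\Big)\,(r-a)\qquad\text{\emph{for a.e.\ }}r\in(a,b).
\end{equation}

\noindent
By \eqref{uw}, $\alpha_0r^{N-1}|u'|^{p-1}\le|w|$ a.e. So it is enough to bound $|w(r)|$, and we may assume $w(r)\ne0$. Let $z$ be the last zero of $w$ in $[a,r]$. On $(z,r]$ the function $w$ has one sign, so $u$ is monotone there by \eqref{uw}. Hence $\int_z^r|u'(s)|\,ds\le2M$. Gronwall's inequality, applied to \eqref{ode} on $[z,r]$, gives
\[
|w(r)|\le CM^{q-1}r^{N-1}(r-z)\exp\Big(\frac{2KM}{1+m}\Big).
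\]
This proves the claim.

\subsection*{Step 3. Uniform bounds}

Let $a=a_n$ be the first point at which $|u|=M$. Then $w(a)=0$. This is clear if $a=0$. Otherwise $1/n<a<n$, and if $w(a)\ne0$, then \eqref{flux} would make $u$ strictly monotone near its extremum point $a$.

Let $a+\ell$ be the first point after $a$ at which $|u|=M/2$. Apply \eqref{key} on $[a,a+\ell]$ with $m=M/2$. The exponential factor is at most $\exp(4K)$, whatever the size of $M$. Hence
\[
\frac M2\le\int_a^{a+\ell}|u'|\,dr\le C\ell\,(M^{q-1}\ell)^{1/(p-1)},
\qquad\text{and so}\qquad\ell\ge cM^{-(q-p)/p}.
\]
By \eqref{sob} and \eqref{energy},
\[
C\ge\int_a^{a+\ell}|u|^qr^{N-1}dr\ge\Big(\frac M2\Big)^q\frac{\ell^N}N\ge cM^{\,q-N(q-p)/p}.
\]
The last exponent is positive precisely because $q<p^*$. Thus $M\le C$. Now apply \eqref{key} again, this time with left endpoint $0$ and $m=0$. We conclude that
\begin{equation}\label{bounds}
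|u_n(r)|\le C,\qquad|u_n'(r)|^{p-1}\le Cr\qquad\text{for a.e.\ }r>0.
\end{equation}
Finally, the points $a_n$ are bounded, because $N\ge2$ and
\begin{equation}\label{strauss}
a_n^{N-1}\delta^p\le a_n^{N-1}|u_n(a_n)|^p\le p\int_{a_n}^\infty|u_n|^{p-1}|u_n'|\,d\nu\le p\|u_n\|^p\le C .
\end{equation}

\subsection*{Step 4. The limit}

By \eqref{bounds}, the functions $u_n$, $u_n'$ and $w_n'=r^{N-1}h[u_n]$ are bounded on each bounded interval, uniformly in $n$. Also $w_n(0)=0$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n\to u$ and $w_n\to w$ locally uniformly on $[0,\infty)$. The limits are locally Lipschitz, and $u$ is bounded. Since $(a_n)$ is bounded and $|u_n(a_n)|>\delta$, we have $u\not\equiv0$.

By \eqref{flux}, for a.e.\ $r>0$ and all large $n$,
\[
u_n'(r)=\phi^{-1}\Big(\frac{w_n(r)}{r^{N-1}A(r,u_n(r))}\Big).
\]
So $u_n'$ converges a.e. Its limit is $u'$, by dominated convergence in $u_n(r)-u_n(0)=\int_0^ru_n'(s)\,ds$. Fatou's lemma and \eqref{energy} give $\|u\|<\infty$. Hence $U(x)=u(|x|)$ is a nonzero, radial, locally Lipschitz element of $X$. Passing to the limit in \eqref{flux} and, by dominated convergence, in the definition of $w_n$, we get
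\[
w=r^{N-1}A(r,u)\phi(u')\ \text{ a.e.\ on }(0,\infty),\qquad w(r)=\int_0^rh[u]\,d\nu .
\]

Let $V\in C_c^\infty(\R^N)$, not necessarily radial. We have $\nabla U=u'(|x|)\,x/|x|$ a.e. So in polar coordinates the left side of \eqref{weak} equals
\[
\int_{S^{N-1}}\int_0^\infty\frac{\partial}{\partial r}\big(w(r)V(r\omega)\big)\,dr\,d\omega ,
\]
which vanishes because $w(0)=0$.

For general $V\in X$, cutting off and mollifying gives uniformly bounded $V_k\in C_c^\infty(\R^N)$ with $V_k\to V$ in $W^{1,p}$ and a.e. Since $U\in X$, (A1) and (g1) show that $A(|x|,U)|\nabla U|^{p-1}$ and $f(|x|,U)$ lie in $L^{p/(p-1)}(\R^N)$, and that $A_t(|x|,U)|\nabla U|^p\in L^1(\R^N)$. So \eqref{weak} passes from $V_k$ to $V$ by H\"older's inequality and dominated convergence. The theorem is proved. \qed

\begin{remark}
Allowing $\Lambda\ge p$ does enlarge the class of coefficients. Let $\lambda:[0,\infty)\to[0,2p]$ be continuous and integrable, with $\lambda=0$ on $[0,1]$ and $\lambda(k)=2p$ for all integers $k\ge2$. Put $A(t)=\exp\big(-\int_0^{|t|}\lambda(s)s^{-1}ds\big)$, so that $tA_t=-\lambda(|t|)A$. Then (A1)--(A3) hold for every $\mu>p$, with $\alpha_2=\mu-p$ and $\Lambda=2p$. But $pA+tA_t<0$ at $t=2,3,\dots$, so $(H_3)$ of \cite{CS} fails.
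\end{remark}

\end{document}
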